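\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Galois lifting at double points]{Galois lifting of nodal curves:\\ the conditions at the double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group act generically freely on a nodal curve in characteristic $p$. We ask when the action lifts to a smooth curve in characteristic zero. At a double point whose branches are exchanged, we answer the question for every finite group. The action must be Kummer and the Sylow $p$-subgroups of the stabiliser must be cyclic or dihedral, apart from one family in characteristic $2$ related to the Bolza curve. At the other double points, we determine exactly the stabilisers for which the Kummer condition suffices.
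\end{abstract}
\maketitle

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $W$ is its ring of Witt vectors, and $R$ is a discrete valuation ring finite over $W$, enlarged whenever necessary. Let $Y_0$ be a connected projective nodal curve over $k$, and $\Gamma$ a finite group of automorphisms acting freely on a dense open subset. A \emph{lifting} of $(Y_0,\Gamma)$ is a flat projective $R$-curve with an action of $\Gamma$, with smooth generic fibre and with special fibre $(Y_0,\Gamma)$. We ask when a lifting exists.

The question is local. At a smooth point it is the classical local lifting problem. At a double point, the stabiliser $G$ acts on $B_0=k[[x,y]]/(xy)$, and the subgroup $H$ that preserves the branches acts faithfully on each of them. We call this a \emph{nodal action}. It \emph{lifts} if it is the reduction of an action on a formal annulus $R[[x,y]]/(xy-q)$ with $q\neq0$. To first order, each $g\in G$ sends $(x,y)$ to $(cx,c'y)$ or to $(cy,c'x)$. The action is \emph{Kummer} if $cc'=1$ for every $g$.

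Henrio \cite{He} proved that a Kummer action lifts when $H$ is cyclic of order not divisible by $p^3$ and $G$ is either $H$ or dihedral. He deduced a global lifting theorem. Since then, the problem at smooth points has been solved for all cyclic groups by Obus--Wewers \cite{OW} and Pop \cite{Pop}. It has been solved for $A_4$ and for the dihedral group of order $8$ in \cite{Ob2, We}. For $p$ odd, the dihedral groups of order $2p^n$ are treated in a recent preprint of Hayashi \cite{Ha}, following Kalita--Ray \cite{KR}. Henrio's construction glues liftings of the two branches, so \cite{OW, Pop} remove his bound on the order. But it needs a fixed point on each lifted branch, and this confines it to cyclic $H$. The deformation theory of nodal actions was developed by Bertin and Maugeais \cite{BMa}.

We count the Klein four-group as dihedral. We call a nodal action \emph{exceptional} if $p=2$, the Sylow $2$-subgroups of $G$ are semidihedral of order $16$, and that of $H$ is a quaternion group $Q_8$ whose lower ramification jumps on a branch are $a,a,3a$ for some $a$.

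\begin{thmA}\
\begin{enumerate}
\item A Kummer nodal action lifts if the Sylow $p$-subgroups of $G$ are cyclic or dihedral.
\item Let $G$ be any finite group, and suppose that it exchanges the branches. The action lifts if and only if it is Kummer and either the Sylow $p$-subgroups of $G$ are cyclic or dihedral, or the action is exceptional.
\item Let $H=P\rtimes T$, where $T$ is cyclic of order prime to $p$ and the $p$-group $P$ is neither cyclic nor dihedral. Then some Kummer nodal action with $G=H$ does not lift.
\end{enumerate}
\end{thmA}

\begin{thmB}
Suppose that, at each double point of $Y_0$ whose branches are not exchanged, the stabiliser has a cyclic or dihedral Sylow $p$-subgroup. Then $(Y_0,\Gamma)$ has a lifting if and only if the following conditions hold:
\begin{enumerate}
\item the local actions at the smooth points lift;
\item the actions at the double points are Kummer;
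\item at each double point whose branches are exchanged, the stabiliser has cyclic or dihedral Sylow $p$-subgroups, or its action is exceptional.
\end{enumerate}
\end{thmB}

By Theorem A(3), no further group can be allowed in the hypothesis of Theorem B. For the remaining groups we do not decide which individual branch-preserving actions lift. Remark \ref{nocrit} shows that the ramification filtrations do not determine the answer.

We never lift the branches, which need not be liftable. Instead we compare a lower bound for the dimension of a deformation ring with a count of moduli in characteristic $p$. The framework is that of \cite{BMe, BMa}, in the logarithmic form of \cite{Kato}, and the count is in the spirit of \cite{Pr}. The key to the lower bound is that obstructions vanish along fixed divisors. The exceptional actions need a separate rigidity argument. Our necessary conditions come from the geometry of fixed points, as do those of Green--Matignon \cite{GM} and the quaternion obstruction of Brewis--Wewers \cite{BW} for discs.

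The first section concerns formal annuli and the ramification of their branches. The second proves the two dimension bounds. Liftings are constructed in the third. The fourth establishes the obstructions and deduces Theorem B.

The following notation is used everywhere.
\begin{itemize}
\item The valuation $v$ of $R$ satisfies $v(p)=1$.
\item For a nodal action, $H=P\rtimes T$, with $P$ a $p$-group and $T$ cyclic of order $m$ prime to $p$.
\item For an automorphism $g\ne1$ of $k[[x]]$, we put $\ell(g)=\ord(gx/x-1)$. On the second branch of $B_0$ we write $\ell'(g)$.
\item The involution of a generalised quaternion group is denoted by $\iota$.
\end{itemize}
We also use a standard fact. If $A$ is a complete noetherian local $W$-algebra with residue field $k$, and $b\in A$ is such that $pb$ is not nilpotent, then some local homomorphism $A\to R$ does not kill $b$.

\section{Formal annuli and their branches}

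\subsection{Balanced automorphisms}
Let $A$ be as above, let $q$ lie in its maximal ideal, and put $B_A=A[[x,y]]/(xy-q)$ and $\partial=x\partial_x-y\partial_y$. Every unit $u$ of $B_A$ defines two automorphisms
$$(x,y)\mapsto(ux,u^{-1}y),\qquad (x,y)\mapsto(uy,u^{-1}x).$$
We call them \emph{balanced}. They form a group, and each of them determines $u$. A nodal action is Kummer exactly when it is by balanced automorphisms.

For $g$ balanced, put $f_g=u-1$ in the first case and $f_g=uy-x$ in the second. Then $g$ is the identity modulo $f_g$, and $f_g$ defines the fixed scheme of $g$ away from $x=y=0$. Moreover
\begin{equation}\label{div}
f_g\ \text{ divides }\ f_{g^n}\quad\text{for all }n\ge1.
\end{equation}
Indeed, in the first case the unit of $g^n$ is $u\,g(u)\cdots g^{n-1}(u)$. In the second case the unit of $g^2$ is $g(u)/u$, and $f_{g^n}=g^nx-x$ for odd $n$.

\begin{lem}\label{bal}
If $A$ is a normal domain and $q\ne0$, every $A$-automorphism of $B_A$ is balanced. In particular, a nodal action that lifts is Kummer.
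\end{lem}
\begin{proof}
The ring $B_A$ is normal. The divisor of $x$ is $\sum v_{\mathfrak q}(q)[(\mathfrak q,x)]$, where $\mathfrak q$ runs over the height one primes of $A$ containing $q$, and likewise for $y$. An automorphism $g$ permutes $(\mathfrak q,x)$ and $(\mathfrak q,y)$ as it permutes the branches of $B_0$. So $gx$ is a unit times $x$ or $y$, and $gy=q/gx$.
\end{proof}

\subsection{Fixed points}
For a Kummer action and $g\ne1$, put $i(g)=\dim_kB_0/(f_g)$. Thus
$$i(g)=\ell(g)+\ell'(g)\quad(g\in H),\qquad i(g)=2\quad(g\notin H).$$
For any balanced lift of $g$ to $B_A$, the $A$-module $B_A/(f_g)$ is free of rank $i(g)$. Consider a lifting of the action over $R$. In characteristic zero, fixed points are simple and stabilisers are cyclic. So $g$ has exactly $i(g)$ fixed points on the open annulus $0<v(x)<v(q)$. Put $r=v(q)/2$.

\begin{lem}\label{val}
Let $z$ be a fixed point of $g\neq1$, with multiplier $\zeta$.
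\begin{enumerate}
\item[(i)] We have $\partial f_g(z)=\zeta-1$ if $g\in H$, and $\partial f_g(z)=x(z)(\zeta-1)$ otherwise.
\item[(ii)] Suppose that $i(g)=2$ and that $h\in H$ exchanges the two fixed points of $g$. Then these points lie on the circle $v(x)=r$, we have $v(f_g)\ge r$ on this circle, and $v(f_h(z))=v(\partial f_g(z))-r$.
\item[(iii)] Let $p=2$. Let $g_1=g,g_2,\dots,g_e$ generate the distinct cyclic subgroups of order $4$ of a generalised quaternion subgroup of $G$. Then $f_\iota=Uf_{g_1}\cdots f_{g_e}$ with $U\in B_R$, and
\begin{equation}\label{prod}
-2=U(z)\,\partial f_{g_1}(z)\prod_{j>1}f_{g_j}(z).
\end{equation}
If $v(U(z))=0$, then $\ell(\iota)=\sum_j\ell(g_j)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), differentiate $gx/x-1$ or $gx-x$.

In (ii), the reduction of $f_g$ has order one on each branch. By Weierstrass preparation \cite[\S1.3]{He}, $f_g$ is a unit times $(x-x_1)(x-x_2)/x$, where $x_1=x(z)$ and $v(x_1x_2)=2r$. Hence $v(\partial f_g(z))=v(x_1-x_2)$. The assertions follow, since $x_2/x_1=1+f_h(z)$ is a unit.

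In (iii), each $f_{g_j}$ divides $f_\iota$ by \eqref{div}. The $f_{g_j}$ vanish on no branch, and no two have a common zero on the generic fibre. As $B_R$ is normal, their product divides $f_\iota$. Applying $\partial$ gives \eqref{prod}. If $v(U(z))=0$, then $U$ is a unit, and we compare orders on a branch.
\end{proof}

\subsection{Quotients}
\begin{lem}\label{quot}
Consider a Kummer action, and let $N\subset H$ be normal in $G$. If the action lifts, so does the nodal action of $G/N$ on $B_0^N$. The converse holds if $p\nmid|N|$.
\end{lem}
\begin{proof}
Put $n=|N|$. In a lifting, the norms $x',y'$ of $x,y$ under $N$ satisfy $x'y'=q^n$. The ring $B_R$ is finite over the normal ring $R[[x',y']]/(x'y'-q^n)$, and its degree, read on a branch, is $n$. So this ring is $B_R^N$, and it reduces to $B_0^N$.

Conversely, let $p\nmid n$. Choose $x,y\in B_0$ to be eigenvectors of $N$, and choose coordinates $x',y'$ lifting $x^n,y^n$ on a lifting of $B_0^N$. Embed that lifting in $B_R$ by $x'=x^n$, $y'=y^n$. For $g\in G$, the unit of its image in $G/N$ has a unique $n$-th root in $B_R$ that reduces to the unit of $g$. By uniqueness, these roots define an action of $G$.
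\end{proof}

The centraliser $N$ of $P$ in $T$ is the largest normal subgroup of $H$ of order prime to $p$. Passing to $G/N$ preserves the Sylow $p$-subgroups and divides $\ell|_P$ by $|N|$. So it suffices to lift \emph{reduced} actions, meaning those with $N=1$. A reduced action with $P=1$ is trivial or is $x\leftrightarrow y$, and it lifts.

\begin{lem}\label{list}
Consider a reduced Kummer action with $P\ne1$. If the Sylow $p$-subgroups of $G$ are cyclic or dihedral, one of the following holds:
\begin{enumerate}
\item[(a)] $G$ is cyclic;
\item[(b)] $G=H$, the group $P$ is cyclic, and $T\ne1$ acts faithfully on $P$;
\item[(c)] $G$ is dihedral, $A_4$ or $S_4$, and $H$ is a cyclic $p$-group, a dihedral group of order $2p^n$, or $A_4$.
\end{enumerate}
If the action is exceptional, $(G,H)$ is $(SD_{16},Q_8)$ or $(GL_2(\F_3),SL_2(\F_3))$.
\end{lem}
\begin{proof}
For $\tau\notin H$, the Kummer condition gives $\tau^2\in P$. Hence $\tau$ inverts $H/P$.

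Let $p$ be odd. If $G=H$, we are in case (a) or (b). Otherwise $m\le2$, because $\operatorname{Aut}P$ is abelian. Then $G=P\rtimes(G/P)$ is cyclic or dihedral of order $2|P|$, or dihedral of order $4|P|$.

Let $p=2$. If $T=1$, then $G$ is its own Sylow subgroup. Otherwise $m=3$, and $P$ is the four-group or, in the exceptional case, $Q_8$. The four-group gives $A_4$ or $S_4$. The group $Q_8$ gives a double cover of $S_4$ with semidihedral Sylow subgroups, which is $GL_2(\F_3)$.
\end{proof}

\subsection{Ramification on a branch}\label{ram}
Let $K$ be the group of a finite Galois extension $M/\kappa((t))$, with $\kappa\supset k$ algebraically closed. We recall three facts from \cite[Ch.~IV]{Se}, \cite{OP} and \cite[\S2]{Ob1}.
\begin{itemize}
\item The positive values of $\ell$ are prime to $p$ and congruent to each other modulo $p$.
\item The value of $\ell$ at a nontrivial element of a quotient of $K$ is the mean of $\ell$ over its preimages.
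\item Let $K=\Z/p^n\rtimes\Z/m$ and $s^m=t$. Then $M/\kappa((s))$ is given by a Witt vector of polynomials in $s^{-1}$ with exponents prime to $p$. All the exponents lie in one class modulo $m$. This class is stable under multiplication by $p$, and is zero only if $K$ is abelian. The upper jumps $u_i$ of $\Z/p^n$ satisfy $u_i\ge pu_{i-1}$, and $u_n$ is the maximum of $p^{n-i}j$ over all $i$ and all exponents $j$ of the $i$-th component.
\end{itemize}
In particular $\ell(g^2)\ge3\ell(g)$ if $p=2$ and $g$ has order $4$.

For $g$ of order $n$ put $\lambda(g)=1-\mu(n)/\varphi(n)$, where $\mu$ and $\varphi$ are the functions of M\"obius and Euler. Set
$$\Lambda(K)=\frac1{|K|}\sum_{g\ne1}\lambda(g),\qquad \beta(K)=\frac1{|K|}\sum_{g\ne1}\lambda(g)\ell(g).$$
We have $\Lambda=1$ for a nontrivial cyclic group. It follows that $\Lambda=3/2$ for a noncyclic finite group of rotations of the sphere, since there are three non-free orbits and each rotation has two fixed points. For $K$ cyclic, $|K|\beta=\sum\ell(g)+\max\ell(g)$. So $\beta$ is then the largest upper jump, an integer. In general $\beta(P\rtimes T)=\beta(P)/|T|$.

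The next two lemmas are close to results of \cite{Fo, CGH2, El}. We prove them in the form that we need.

\begin{lem}\label{dih}
Let $p=2$, and let $K$ be dihedral with rotation subgroup $C$ of order $2^n$. Let $u_1,\dots,u_n$ be the upper jumps of $C$, and $a$ the jump of $K/C$. Then the $u_i$ are odd, $u_i\ge2u_{i-1}+a$ for $i\ge2$, and $\beta(K)=a+u_n/2$.
\end{lem}
\begin{proof}
The formula for $\beta$ holds because $a$ is the mean of $\ell$ over the reflections.

By \cite{Katz} the action comes from a pointed curve. Specialising it without changing $\ell$, we may suppose that $M/F$ is a totally ramified extension of local fields with finite residue field. Let $L=M^C$. View a character $\psi_i$ of $C$ of order $2^i$ as a character of $L^\times$, with $\psi_{i-1}=\psi_i^2$. Then $u_i$ is the largest $j$ such that $\psi_i$ is nontrivial on $1+\mathfrak m_L^j$. The transfer $K\to C$ is trivial, so $\psi_i(F^\times)=1$. Hence $u_i$ is odd.

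Choose $b\in L$ of valuation $u_{i-1}$ with $\psi_{i-1}(1+b)\ne1$, and let $\bar b$ be its conjugate over $F$. Then $\psi_i$ is nontrivial on $(1+b^2)/(1+b\bar b)$. As $u_{i-1}$ is odd, $b^2-b\bar b$ has valuation $2u_{i-1}+a$.
\end{proof}

Thus $\beta\in\frac12+\Z$ for a dihedral group of order $2p^n$, whatever $p$ is. The same holds for $A_4$, where $2\beta$ is the jump of the four-group.

Let $p=2$ and $m\in\{1,3\}$. Let $H_m$ be the group of substitutions
$$(\xi,\eta)\mapsto(\zeta\xi+\alpha,\ \eta+\zeta\alpha^2\xi+\gamma),\qquad \zeta^m=1,\quad \alpha,\gamma\in\F_4,\quad\gamma^2+\gamma=\alpha^3 .$$
Then $H_1=Q_8$ and $H_3=SL_2(\F_3)$. Squaring the coefficients defines an involution $\phi$ of $H_m$, and $H_m\rtimes\langle\phi\rangle$ is $SD_{16}$ or $GL_2(\F_3)$.

\begin{lem}\label{quat}
Put $s^m=t$. Up to composing the action with $\phi$, the $H_m$-extensions of $\kappa((t))$ in which $Q_8$ has lower jumps $a,a,3a$ are exactly those given by
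$$\xi^4+\xi=f,\qquad\eta^2+\eta=\xi^3+h,$$
where $a$ is prime to $2m$ and $f,h$ are polynomials in $s^{-1}$ of the following form. The degree of $f$ is $a$, and its exponents are congruent to $a$ modulo $m$ and not divisible by $4$. The exponents of $h$ are odd multiples of $m$ less than $3a/2$.

Here $\beta=3a/2m$, and the pair $(f,h)$ has $\beta+\frac12$ coefficients.
\end{lem}
\begin{proof}
Hilbert's Theorem 90 gives $\xi\in M$, and then $\eta\in M$, transforming by the substitutions above. Then $f=\xi^4+\xi$ lies in $\kappa((s))$ and transforms by $\zeta$, while $h=\eta^2+\eta+\xi^3$ lies in $\kappa((t))$. Translating $\xi$, and then $\eta$, we arrange that $f=f_0+f_1^2$, where $f_0,f_1,h$ are polynomials in $s^{-1}$ with odd exponents.

The quadratic subextensions of $L=\kappa((s))(\xi)$ have Artin--Schreier classes $\alpha f_0+\alpha^2f_1$, for $\alpha\in\F_4^\times$. So $\max(\deg f_0,\deg f_1)=a$. Composing with $\phi$ replaces $\xi$ by $\xi^2$, which exchanges the roles of $f_0$ and $f_1$. We may therefore assume $\deg f_0=a$.

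Now $\ell(\iota)$ is the jump of the class of $\xi^3+h$ over $L$. If $e=\deg h$, the jump of $h$ over $L$ is $4e-3a$ when $e>a$, and is at most $a$ otherwise. Suppose that $j=\deg f_1>a/2$. In $L$, the function $\xi$ has a pole of order $2j$, while $d\xi=df_0$ has a pole of order $a+1$. Hence $\xi=\xi_1^2+\xi_0$, where $\xi_1,\xi_0$ have poles of orders $j,a$. The class of $\xi^3$ is that of
$$\xi_1^3+\xi_1^4\xi_0+\xi_1\xi_0+\xi_0^3,$$
so its jump is $4j+a>3a$. This differs from $4e-3a$, because $a+j$ is even. Then $\ell(\iota)>3a$, a contradiction.

So $\deg f=a$, and $\xi^3$ has jump $3a$. Then $\ell(\iota)=3a$ exactly when $e<3a/2$. This computation also proves the converse.

The number of coefficients is $2,5$ for $m=1$ and $a=1,3$. It is $1,3,4,6$ for $m=3$ and $a=1,5,7,11$. It grows by $6$ when $a$ grows by $4m$.
\end{proof}

\begin{lem}\label{moduli}
Suppose that $K$ has a cyclic Sylow $p$-subgroup, or that $p=2$ and $K$ is a dihedral $2$-group or $A_4$, or that the extension is as in Lemma \ref{quat}. Then it comes from a $K$-extension of $\kappa_1((t))$, where $\kappa_1\subset\kappa$ is algebraically closed of transcendence degree at most $\lceil\beta(K)\rceil$ over $k$.
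\end{lem}
\begin{proof}
In the first case we count the coefficients of the Witt vector. The integers $p^{n-i}j$ are distinct, lie in $[1,u_n]$, and are congruent modulo $m$. So there are at most $\lceil u_n/m\rceil$ of them. An $A_4$-extension is the Galois closure of an Artin--Schreier extension of $\kappa((t^{1/3}))$ of jump $2\beta$, which has $\beta+\frac12$ coefficients. The last case is Lemma \ref{quat}.

In the dihedral case put $w_i=(u_i+a)/2$. By Lemma \ref{dih} these are integers, and $w_i\ge2w_{i-1}$. Let $K_i$ be the dihedral quotient of order $2^{i+1}$. The Swan conductor of $\Ind\psi_i$ is $2w_i$. For $i=1$, this shows that the $K_1$-extension is generated by two quadratic extensions whose jumps add up to $2w_1$. They involve $w_1+1$ coefficients. For $i\ge2$, it shows that $w_i$ is the largest upper jump of $K_i$.

Suppose that the $K_{i-1}$-extension is defined over $\kappa_1((t))$. This field has cohomological dimension one, so the homomorphism to $K_{i-1}$ has a lift $\rho_0$ to $K_i$ over it. The given lift $\rho$ is the twist of $\rho_0$ by an Artin--Schreier class $\sum c_jt^{-j}$, with $j$ odd and $c_j\in\kappa$. The conjugates of $\rho$ under $\operatorname{Aut}(\kappa/\kappa_1)$ all have largest jump $w_i$, so they differ from $\rho$ by classes of jump at most $w_i$. Hence $c_j\in\kappa_1$ for $j>w_i$. At most $\lceil w_i/2\rceil\le w_i-w_{i-1}$ new coefficients are needed. The total is at most $w_n+1\le\beta+\frac12$.
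\end{proof}

\section{Deformation techniques}

\subsection{The local-global principle}
We recall the following statement, due in various forms to \cite{He, BMe, BMa}.

\begin{prop}\label{patch}
Let $A'\to A$ be a surjection of local artinian $W$-algebras with residue field $k$. Given a deformation of $(Y_0,\Gamma)$ over $A$, any extensions to $A'$ of its local deformations at the singular or ramified orbits come from a global extension. Consequently $(Y_0,\Gamma)$ has a lifting if and only if all its local actions lift, and the local liftings can be prescribed.
\end{prop}
\begin{proof}
Choose a finite $\Gamma$-stable set $Z$ that contains these orbits and meets every component. By formal patching, a deformation consists of deformations of $Y_0\setminus Z$ and of the complete local rings at $Z$, identified on the punctured formal neighbourhoods. The curve $Y_0\setminus Z$ and these neighbourhoods are affine and formally smooth, with free action. So their equivariant deformations, and the isomorphisms between them, extend to $A'$. For the last assertion, pass to the limit and apply Grothendieck's existence theorem.
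\end{proof}

\subsection{An auxiliary curve}
Fix a Kummer nodal action. By Katz--Gabber \cite[1.4.1]{Katz}, each branch extends uniquely to an $H$-cover of $\mathbb P^1$ that is totally ramified at one point, tame at a second, and \'etale elsewhere. Glue the two covers at the totally ramified points. If $G\ne H$, take their disjoint union to be the $G$-curve induced from one of them. We obtain a $G$-curve $Y$ with a single node $o$, which carries the given action. The quotient $X=Y/G$ has arithmetic genus $0$. Mark a union $D$ of $\nu$ free orbits, with at least three on each component of $X$. Then $(Y,D)$ is stable.

The following definitions apply to any marked nodal curve with a generically free action that is Kummer at the nodes. If $g\ne1$ fixes $z$, let $i_z(g)$ be $\ell(g)+1$ at a smooth point and $i(g)$ at a node. Put $I(g)=\sum_zi_z(g)$ and
$$b_z=\frac1{|G_z|}\sum_{1\ne g\in G_z}\lambda(g)i_z(g).$$
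Writing $\beta,\beta'$ for the invariants of the branches at $z$, we have
\begin{equation}\label{b}
b_z=\begin{cases}\beta+\Lambda(G_z)&\text{at a smooth point,}\\
\beta+\beta'&\text{at a node with }G_z=H_z,\\
\beta+2\Lambda(G_z)-\Lambda(H_z)&\text{at a node with }G_z\ne H_z.\end{cases}
\end{equation}
So $b_z=1$ at a tamely ramified smooth point. For a subgroup $K$, let $d(K)$ be $3p_a(Y/K)-3+|D|/|K|+\sum b_z$, where the $b_z$ are computed for $K$ and summed over the $K$-orbits. The Riemann--Hurwitz formula reads
$$2p_a(Y)-2=|K|(2p_a(Y/K)-2)+\sum_{1\ne g\in K}I(g),$$
as one checks on the normalisation. Hence
\begin{equation}\label{d}
|K|\,d(K)=3p_a(Y)-3+|D|+\sum_{1\ne g\in K}\bigl(\lambda(g)-\tfrac32\bigr)I(g).
\end{equation}
Put $d=d(G)=\nu-3+\sum b_z$.

Consider a deformation of $Y$ that is balanced at $o$. The equation $f_g=0$ near $o$, together with the fixed scheme elsewhere, defines a finite flat scheme. Its degree on each fibre is $I(g)$. So the action is generically free on every fibre, and \emph{the numbers $I(g)$, $p_a(X)$ and $d$ are the same on all fibres}.

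A \emph{framed deformation} over an artinian local $W[[q]]$-algebra $A$ is an equivariant deformation of $(Y,D)$, together with an identification of the completion at $o$ with $B_A$ under which $G$ acts by balanced automorphisms. The identification lifts the given one, and is taken up to balanced automorphisms. Balanced automorphisms lift along surjections and are compatible with fibre products, and $(Y,D)$ has no infinitesimal automorphisms. By Schlessinger's criterion, framed deformations are therefore pro-represented by a complete local $W[[q]]$-algebra $\mathcal R$.

Put $\Theta=\omega_Y^{-1}(-D)$, with completion $\hat\Theta=B_0\partial$ at $o$. We push all sheaves forward to $X$ without change of notation. For a small extension with kernel $k\epsilon$, the balanced lifts of the identity have units $1+\epsilon b$, and correspond to the elements $b\partial$ of $\hat\Theta$. All stabilisers away from $o$ are tame. So, as in \cite{BMe}, the relative tangent space of $\mathcal R$ over $W[[q]]$ has dimension
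\begin{equation}\label{tan}
h^1(X,\Theta^G)+\dim H^1(G,\hat\Theta),
\end{equation}
and $h^0(X,\Theta^G)=0$. By Proposition \ref{patch}, the only obstruction to extending a deformation is local. It is the class in $H^2(G,\hat\Theta)$ of the extension of $G$ by $\hat\Theta$ formed by the balanced lifts of the elements of $G$.

In the rest of this section, the action is of type (a), (b) or (c) of Lemma \ref{list}.

\subsection{A lower bound}
For a cyclic subgroup $C\ne1$, choose $c\in C$ of prime order, and of order $p$ if $p$ divides $|C|$. Let $\Theta_C$ be the sheaf of $C$-invariant sections of $\Theta$ that are divisible by $f_c$ at $o$. We say that a vector field on a branch with parameter $t$ has \emph{level} $j$ if it is a unit times $t^j\cdot t\partial_t$.

\begin{lem}\label{obs}
The restriction of any obstruction to $H^2(C,\hat\Theta)=\hat\Theta^C/\Tr_C\hat\Theta$ lies in $\hat\Theta_C/\Tr_C\hat\Theta$. Moreover $\chi(\Theta_C)=-d(C)$.
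\end{lem}
\begin{proof}
Let $\tilde g$ be any balanced lift of a generator of $C$ along a small extension $A'\to A$. The restriction is represented by $b\partial$, where $\tilde g^{|C|}$ has unit $1+\epsilon b$. This automorphism is a power of a lift $\tilde c$ of a generator of $\langle c\rangle$. By \eqref{div}, $f_{\tilde c}$ divides $\epsilon b$. Since $B_{A'}/(f_{\tilde c})$ is flat over $A'$, it follows that $f_c$ divides $b$. Applied to $k[\epsilon]\to k$, this also gives $\Tr_C\hat\Theta\subset\hat\Theta_C$.

We compare $\Theta_C$ with $\omega_{Y/C}^{-1}(-D/C)$, whose Euler characteristic is $3-3p_a(Y/C)-|D|/|C|$. Each tame smooth branch point lowers $\chi$ by one. We must see that $o$ lowers it by $b_o$.

If $c\notin H$, the Kummer condition forces $|C|=2$. Take $y=cx$ and $t=x+y$. Then $\hat\Theta_C$ is generated by $(x-y)\partial=t^2\partial_t$, and $b_o=2$.

Let $c\in H$. On a branch, let $t$ be a parameter of the quotient by $C\cap H$, and $\beta=\beta(C\cap H)$. By the formula for the different, $f_c\partial$ is a unit times $t^\beta\cdot t\partial_t$. An element of $f_c\hat\Theta$ is a pair of multiples of $f_c\partial$, one on each branch, whose coefficients agree at $o$. If $C\subset H$, the invariant elements are the pairs of levels at least $\beta,\beta'$ subject to this one condition. So $\chi$ drops by $\beta+\beta'$.

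If $C\not\subset H$, note that the class of $f_c\partial$ in $f_c\hat\Theta\otimes k$ is unchanged by balanced changes of coordinates. (Exchanging $x$ and $y$ changes the signs of both factors.) This class is therefore fixed by $C$, and the condition at $o$ holds automatically for invariant pairs. So $\hat\Theta_C=k[[t]]\,t^{\beta+1}\partial_t$, and $b_o=\beta+1$.
\end{proof}

\begin{prop}\label{lower}
We have $\dim\mathcal R\ge\lceil d\rceil+2$.
\end{prop}
\begin{proof}
Let $O\subset H^2(G,\hat\Theta)$ be the subspace defined by the conditions of Lemma \ref{obs} for all $C$. Then $\mathcal R$ is the quotient of a power series ring over $W[[q]]$, in the number \eqref{tan} of variables, by at most $\dim O$ equations.

We shall construct a complex $\mathcal K^0\to\mathcal K^1\to\mathcal K^2$ of coherent sheaves on $X$. Its cohomology sheaves will be $\Theta^G$, the skyscraper $H^1(G,\hat\Theta)$, and a torsion sheaf containing $O$. This gives $\dim\mathcal R\ge2-\chi(\mathcal K)$, so it will suffice to prove $\chi(\mathcal K)\le-d$.

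\emph{Case (a).} For a generator $\sigma$ of $G$, take $\Theta\xrightarrow{\sigma-1}\Theta\xrightarrow{\Tr}\Theta_G$. Then $\chi(\mathcal K)=-d$ by Lemma \ref{obs}.

\emph{Case (b).} Choose a generator $\delta$ of the augmentation ideal of $k[P]$ that is an eigenvector for $T$, with character $\alpha$. The periodic resolution given by $\delta$ and $\Tr_P$ shows that we may take
$$\Theta^T\xrightarrow{\ \delta\ }\Theta^\alpha\xrightarrow{\Tr_P}\Theta_P^\alpha,$$
where superscripts denote eigenspaces.

The sheaves $\Theta$ on $Y$ and $\Theta_P$ on $Y/P$ are invertible. We compute the Brauer characters of their Euler characteristics at $\tau\in T\setminus\{1\}$ by the Lefschetz formula \cite{Do}. On either curve, $\tau$ fixes the node and one smooth point on each component. By the Kummer condition, the node contributes a multiple of $(1-\zeta)^{-1}+(1-\zeta^{-1})^{-1}-1=0$. The two smooth points have inverse multipliers $\zeta^{\pm1}$, the same on both curves, and together they contribute $\zeta^{-1}+1+\zeta$.

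The two characters thus differ by a multiple of the regular one. Since $d(P)=m(\nu+\beta+\beta')-3$, we get
$$\chi(\mathcal K)=\chi(\Theta_P^T)=\frac{-d(P)+m-3}{m}=1-\nu-\beta-\beta'=-d.$$

\emph{Case (c).} As a group of rotations, $G$ is the quotient of the free group $F=\langle g_1,g_2,g_3\mid g_1g_2g_3=1\rangle$ by three relations $g_j^{n_j}=1$. Let $C_j$ be the subgroup of $G$ generated by $g_j$. Let $\mathcal K^2$ and $\mathcal I$ be the kernel and the image of
$$\sum\Tr_{G/C_j}:\ \bigoplus_j\Theta_{C_j}\longrightarrow\Theta^G.$$
Put $\mathcal K^0=\Theta$ and $\mathcal K^1=Z^1(F,\Theta)\simeq\Theta^{\oplus2}$. The second differential evaluates a cocycle on the $g_j^{n_j}$.

Let $E$ be an extension of $G$ by $\hat\Theta$ with class in $O$, and lift $F\to G$ to $E$. The image $\theta_j$ of $g_j^{n_j}$ lies in $\hat\Theta_{C_j}$. The transfer $E\to\hat\Theta$ is a homomorphism that sends $g_j$ to $\Tr_{G/C_j}\theta_j$. Hence $\sum\Tr_{G/C_j}\theta_j=0$. For split extensions, this shows that $\mathcal K^1$ maps to $\mathcal K^2$. Changing the lift changes $(\theta_j)$ by the image of a cocycle, and $E$ splits if all $\theta_j$ vanish. So $O$ embeds in $\mathcal H^2(\mathcal K)$. The sheaves $\mathcal H^0$ and $\mathcal H^1$ are as required.

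Each nontrivial rotation has two fixed points, so $\sum\Ind_{C_j}^G1=\Ind_1^G1+2$. Comparing degrees, $\mathcal K^2$ has rank $|G|+1$, and hence $\mathcal H^2$ is torsion. By \eqref{d}, $d(K)$ is the mean over $K$ of a class function on $G$. Therefore $\sum d(C_j)=d(1)+2d$, and Lemma \ref{obs} gives
$$\chi(\mathcal K)=-2d-\chi(\mathcal I).$$

It remains to prove $\chi(\mathcal I)\ge-d$. Away from $o$ we have $\mathcal I=\Theta^G$, by tameness. Let $C$ be $P$ if $P$ is cyclic, and a cyclic subgroup of index two in $P$ otherwise. It lies in a conjugate of some $C_j$, so $\mathcal I\supset\Tr_{G/C}\Theta_C$. The module $\hat\Theta_C$ contains all $C$-invariant fields that have level $>\beta(C)$ on one branch of $Y/C$ and vanish on the other.

We claim that their traces to $Y/H$ include all fields of level $>\beta(H)$ on the corresponding branch. For the tame step from $P$ to $H$ this is clear. If $P$ is dihedral, use the notation of Lemma \ref{dih}, with parameters $s$ on $Y/C$ and $t$ on $Y/P$. Then $s\partial_s$ is a unit times $s^at\partial_t$, and $\Tr(s^jk[[s]])=t^{\lfloor(j+a+1)/2\rfloor}k[[t]]$ by \cite[V, \S3]{Se}. For $j=u_n+1+a$ the exponent is $\lfloor\beta(P)\rfloor+1$. This proves the claim.

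So near $o$, the sheaf $\mathcal I$ contains a subsheaf of $\omega_X^{-1}$ of colength $\lfloor\beta\rfloor+\lfloor\beta'\rfloor+1$ if $G=H$, and of colength $\lfloor\beta\rfloor+2$ otherwise. We have $\beta\in\Z$ if $H$ is cyclic, and $\beta,\beta'\in\frac12+\Z$ if it is not. By \eqref{b}, the colength is $b_o$ in each case.
\end{proof}

\subsection{An upper bound}
For a point $z$ with nontrivial stabiliser, put $e_z=\lceil\beta\rceil+1$ if $z$ lies over a smooth point of the quotient. Put $e_z=\lceil\beta\rceil+\lceil\beta'\rceil-1$ if it lies over a node.

\begin{lem}\label{descent}
Let $Y'$ be an auxiliary curve, or a geometric fibre of a balanced deformation of one, over an algebraically closed field $\kappa\supset k$. Suppose that Lemma \ref{moduli} applies to all its branches. Then the marked $G$-curve $Y'$ is defined over a field of transcendence degree at most $\nu-3+\sum e_z$ over $k$, the sum being over the non-free orbits.
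\end{lem}
\begin{proof}
The quotient $X'$ has genus zero. With its marked points and branch points, it is defined over a field of transcendence degree at most $\nu-3$, plus the number of smooth branch points, minus the number of nodes. Choose local parameters over this field and apply Lemma \ref{moduli}. We obtain an algebraically closed field $\kappa_1$, within the stated bound, over which all the local extensions are defined.

On each component of $X'$, choose a Galois cover over $\kappa_1$ whose completions contain these local extensions. The normalised pullback of $Y'$ to this cover is \'etale. It is defined over $\kappa_1$, because the fundamental group of a proper curve is invariant under extension of algebraically closed fields. So the normalisation of $Y'$ descends to $\kappa_1$ as a $G$-cover. The node and the marked points then descend too.
\end{proof}

\begin{prop}\label{upper}
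Let $\mathfrak p$ be a prime of $\mathcal R$ containing $p$. Then $\dim\mathcal R/\mathfrak p\le\lceil d\rceil+1$. If moreover $q\in\mathfrak p$, the group $H$ is cyclic, and $G$ is $H$ or dihedral, then $\dim\mathcal R/\mathfrak p\le d$.
\end{prop}
\begin{proof}
Let $\mathcal R_0$ be the universal deformation ring of the stable marked curve $(Y,D)$. A first order framed deformation with trivial underlying marked curve has $q=0$ and constant action. It is determined by an element of $\operatorname{Der}(B_0)/B_0\partial\simeq k$. So $\mathcal R$ is a quotient of a power series ring in one variable over $\mathcal R_0$. Hence $\dim\mathcal R/\mathfrak p-1$ is at most the transcendence degree of any field of definition of the geometric fibre $Y'$ at $\mathfrak p$.

We apply Lemma \ref{descent}, recalling that $d=\nu-3+\sum b_z$ on $Y'$. A smooth point $z$ that does not specialise to $o$ is tame. If $z$ specialises to $o$, then $G_z\cap H\subset P$, since $f_g$ is a unit for $g\in H\setminus P$. So $G_z$ is always cyclic, or dihedral of order $2p^j$. In both cases $e_z=b_z$.

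There is a node only if $q\in\mathfrak p$, and then its stabiliser is $G$. By \eqref{b}, we have $e_o<b_o+1$ if $G=H$, and $e_o\le b_o$ otherwise. Under the additional hypotheses, $e_o=b_o-1$.
\end{proof}

\section{Construction of actions on formal annuli}

\subsection{Cyclic and dihedral Sylow subgroups}
\begin{thm}\label{main1}
A Kummer nodal action with cyclic or dihedral Sylow $p$-subgroups lifts.
\end{thm}
\begin{proof}
We may assume that the action is reduced and that $P\ne1$. By Proposition \ref{lower}, there is a prime $\mathfrak p$ of $\mathcal R$ with $\dim\mathcal R/\mathfrak p\ge\lceil d\rceil+2$. By Proposition \ref{upper}, $p\notin\mathfrak p$.

Suppose that $q\in\mathfrak p$. Then $H$ acts faithfully on $(\mathcal R/\mathfrak p)[[x]]$ and fixes $x=0$. As the characteristic is zero, $H$ acts faithfully on the tangent line, and so is cyclic. For $\tau\notin H$, the square $\tau^2$ acts trivially on that line, so $\tau^2=1$. Thus $G$ is $H$ or dihedral. A minimal prime over $(\mathfrak p,p)$ now contradicts the second part of Proposition \ref{upper}.

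Hence $pq$ is not nilpotent, and some homomorphism $\mathcal R\to R$ does not kill $q$.
\end{proof}

\subsection{The exceptional actions}
Let $p=2$. Consider an action of $Q_8$ that preserves the branches and has jumps $a,a,3a$ on both. Let $g_1,g_2$ be generators and $g_3=g_1g_2$. In a lifting, put $\varpi=\sqrt q$ and $Z=x/\varpi$.

We call the lifting \emph{standard} if $v(\varpi)=1/4a$ and if, for each $j$, the values of $Z$ at the fixed points of $g_j$ are units with at least $a$ distinct residues. This does not depend on the coordinates. By Weierstrass preparation, $f_{g_j}/\varpi^a$ is then a Laurent series in $Z$ with integral coefficients. Its reduction $L_j$ is $Z^{-a}$ times a polynomial of degree $2a$, whose roots are those residues.

\begin{lem}\label{rigid}
For a standard lifting, $L_j=c_jZ^a+c_j'Z^{-a}$, where $c_j,c'_j$ are the leading coefficients of $f_{g_j}$ on the two branches of $B_0$. No two of the $L_j$ have a common root. The residue of $2/\varpi^{4a}$ is determined by the action on $B_0$.
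\end{lem}
\begin{proof}
The element $U$ of Lemma \ref{val} is a unit, because $\ell(\iota)=3a$. Its residue $U_0\in k^\times$ depends only on the action on $B_0$. At a fixed point $z$ of $g_1$ we have $f_{g_2}(z)=f_{g_3}(z)$. So \eqref{prod} gives $f_{g_2}(z)^4=\pm2\sqrt{-1}/U(z)^2$. Define $\gamma\in k^\times$ by requiring $\gamma^4U_0^2$ to be the residue of $2/\varpi^{4a}$. By symmetry, at a root of one of the $L_j$, the other two take the value $\gamma$.

The group $Q_8$ fixes $Z$ modulo the maximal ideal of $R$. Hence $L_3=L_1+L_2$. Also the fixed points of $g_j$ form orbits of two points with equal residues. So $L_j=Z^{-a}M_j^2$, where $M_j$ has degree $a$ and has $a$ distinct nonzero roots, and $M_3=M_1+M_2$.

The polynomial $M_1^2+M_1M_2+M_2^2-\gamma Z^a$ has degree at most $2a$, and it vanishes at the $3a$ distinct roots of $M_1M_2M_3$. So it is zero. With $\omega\in\F_4\setminus\F_2$, this reads
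$$(M_1+\omega M_2)(M_1+\omega^2M_2)=\gamma Z^a.$$
Both factors are monomials. Their degrees are $0$ and $a$, since $M_1$ has nonzero terms of these degrees. This gives the form of $L_j$. The displayed identity then determines $\gamma$ from the $c_j$ and $c'_j$.
\end{proof}

\begin{lem}\label{bolza}
Let $m\in\{1,3\}$, and let $a$ be prime to $2m$. Some exceptional action of $H_m\rtimes\langle\phi\rangle$ with jumps $a,a,3a$ has a lifting whose restriction to $Q_8$ is standard.
\end{lem}
\begin{proof}
The curve $u^2=w^6-20w^3-8$ is branched over the vertices of an octahedron. It is therefore the Bolza curve, with automorphism group $GL_2(\F_3)$. Normalise the model $ww'=-2$ of the line in its function field. The substitution $u=w^3(1+2\eta)$ gives the reduction $\eta^2+\eta=w^{-3}$ over one component. The symmetry $w\mapsto-2/w$ gives the same over the other.

The special fibre is reduced of arithmetic genus $2$, so it consists of two elliptic curves meeting in a node. It is stable, and so $GL_2(\F_3)$ acts on the model, exchanging the components. The centre acts on each of them with jump $3$. Hence $SL_2(\F_3)$ acts faithfully on each, and $Q_8$ has jumps $1,1,3$. At the node, $w$ is a unit times $x^2$, so $v(q)=1/2$. The fixed points of the $g_j$ are Weierstrass points, where $v(w)=1/2$. This lifting is standard, which settles the case $a=1$.

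For general $a$, adjoin $a$-th roots of $x,y,q$. The balanced extensions of the elements of $H_m\rtimes\langle\phi\rangle$ form an extension of this group by $\mu_a$. It splits, since the orders are coprime. The new $f_{g_j}$ and $f_\iota$ are unit multiples of the old ones. So the jumps are $a,a,3a$, and the lifting is standard.
\end{proof}

\begin{thm}\label{main2}
Every exceptional Kummer action lifts.
\end{thm}
\begin{proof}
We may assume that $G=H_m\rtimes\langle\phi\rangle$. Fix $a$ and $\nu$. Let $\mathcal M$ be the Deligne--Mumford stack over $W$ of stable marked $G$-curves with the genus and marking of the auxiliary curve. Let $\mathcal Z$ be the closure of the locus of smooth curves of characteristic zero. Its $k$-points are the curves that lift. Let $\Sigma\subset\mathcal M_k$ be the closure of the set of auxiliary curves of exceptional actions with jumps $a,a,3a$. We must prove that $\Sigma\subset\mathcal Z$.

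\emph{Step 1: $\Sigma$ is irreducible, of dimension at most $d$.} The action of $G$ is induced from the action of $H$ on either branch, and changing the branch composes the latter with $\phi$. So all our curves come from the irreducible variety of pairs $(f,h)$ in Lemma \ref{quat}. Pull back by a power of Frobenius of this variety. The equations then have reduced forms of constant pole order at infinity, so the covers form a smooth projective family. The choices of marking form an irreducible variety over it. Hence $\Sigma$ is irreducible.

Half of the elements of $G\setminus H$ have order $2$, and half have order $8$. So $b_o=\beta+\frac32=e_o$, and Lemma \ref{descent} gives $\dim\Sigma\le d$.

\emph{Step 2: rigidity.} By Lemma \ref{bolza} and Proposition \ref{patch}, one of our auxiliary curves $Y$ has a lifting that is standard at $o$. At the generic fibre of this lifting, the space of marked $G$-covers has dimension $d$. So the lifting lies on a $W$-flat irreducible component of $\Spec\hat{\mathcal O}_{\mathcal Z,Y}$ of dimension $d+1$. Over this component, the node has an equation $xy=q$ with $q\neq0$. Adjoin $\varpi=\sqrt q$ and normalise. We obtain a complete normal local domain $A$.

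By Lemma \ref{bal}, $G$ acts on $B_A$ by balanced automorphisms. Write
$$f_{g_j}=c_{j,0}+\sum_{n>0}(c_{j,n}x^n+c_{j,-n}y^n).$$
Let $A'$ be the $A$-subalgebra of the fraction field of $A$ generated by
$$(2/\varpi^{4a})^{\pm1}\qquad\text{and}\qquad c_{j,n}/\varpi^{a-|n|}\quad(|n|<a).$$
The standard lifting defines a homomorphism $A'\to R$, and hence a point $s_0$ of the closed fibre of $\Spec A'\to\Spec A$.

As $A'$ is flat over $W$, every closed point $s$ of this fibre is the reduction of a homomorphism $A'\to R$. This gives a lifting of the same action on $B_0$, with $v(\varpi)=1/4a$ and with the $f_{g_j}/\varpi^a$ integral. The coordinates of $s$ are the middle coefficients of the reductions $L_j$, together with the residue of $(2/\varpi^{4a})^{\pm1}$. The extreme coefficients of $L_j$ are nonzero, so $Z$ is a unit at all fixed points of $g_j$. For $s$ near $s_0$, each $L_j$ has at least $a$ distinct roots. The lifting is then standard, and Lemma \ref{rigid} gives $s=s_0$.

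Thus $s_0$ is isolated in its fibre. Since $A$ is normal, Zariski's main theorem gives $A'_{s_0}=A$. So $2$ is a unit times $\varpi^{4a}$ in $A$, and $\varpi$ divides $c_{j,n}$ for $|n|<a$.

\emph{Step 3.} Let $\mathfrak q$ be a height one prime of $A$ containing $2$, and let $Y'$ be the geometric fibre at $\mathfrak q$. By Step 2, $Y'$ has a node with $\ell(g_j)\ge a$ on both branches. Hence $\ell(\iota)\ge3a$ there. Since the numbers $I(g)$ are constant, these are equalities, and the nontrivial elements of $P$ have no other fixed points. The components of $Y'$ are therefore Katz--Gabber covers, and $Y'$ is a point of $\Sigma\cap\mathcal Z$.

The ring $A/\mathfrak q$ has dimension $d$ and is finite over $\hat{\mathcal O}_{\mathcal M,Y}$. So the closure of this point has dimension at least $d$. By Step 1, that closure is $\Sigma$.
\end{proof}

\section{Obstructions and Galois lifting}

\subsection{Exchanged branches}
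\begin{prop}\label{nec}
Suppose that a nodal action with $G\ne H$ lifts. Then its Sylow $p$-subgroups are cyclic or dihedral, or it is exceptional.
\end{prop}
\begin{proof}
Let $p$ be odd and $P\neq1$, and let $g$ be central of order $p$ in $P$. The two branches have the same jumps, so $i(g)\equiv2\ell(g)\not\equiv0\pmod p$. Hence $P$ fixes one of the fixed points of $g$, and so $P$ is cyclic.

Let $p=2$. We replace $G$ by a Sylow subgroup, so that $H=P$.

Suppose first that $G$ is abelian of order $8$ and not cyclic. Each $\tau\notin H$ has two fixed points, which $G$ permutes. So $\tau$ lies in a cyclic subgroup of index two. It follows that $G=\Z/4\times\Z/2$, and that $G\setminus H$ consists of the four elements of order $4$. Let $g$ be their common square. Four of its fixed points have stabiliser of order $4$, and the others form orbits of length $4$. So $4$ divides $i(g)=2\ell(g)$. This is impossible, since $\ell(g)$ is odd.

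In general, suppose that $G^{\rm ab}$ is noncyclic of order greater than $4$. Then $G\to G/H$ factors through a noncyclic abelian group of order $8$, which Lemma \ref{quot} now excludes. So $G$ is cyclic or $|G^{\rm ab}|=4$. In the latter case, a noncyclic $G$ is dihedral, semidihedral or generalised quaternion \cite[5.4.5]{Go}.

Every subgroup $Q_8$ lies in $H$. Otherwise we could take $g_1\notin H$ and $g_2\in H$ in Lemma \ref{val}. Then $v(\partial f_{g_1}(z))=r+\frac12$ and $v(f_{g_2}(z))=\frac12$, which contradicts \eqref{prod}.

A generalised quaternion group is generated by its subgroups $Q_8$. So the only remaining case is that $G$ is semidihedral and $H$ is generalised quaternion, of order $2^{n+1}$ with $n\ge2$. Let $\sigma\notin H$ have order $2^{n+1}$, let $z$ be one of its two fixed points, and put $C=\langle\sigma^2\rangle$. Apply Lemma \ref{val}(iii) to $H$, with $g_1\in C$. The $2^{n-1}$ elements $g_j$ with $j>1$ exchange the fixed points of $\sigma$. By Lemma \ref{val}(ii), $v(f_{g_j}(z))=2^{-n}$. Since $v(\partial f_{g_1}(z))=\frac12$, we get $v(U(z))=0$. Hence
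\begin{equation}\label{jump}
\ell(\iota)=\ell(g_1)+\sum_{j>1}\ell(g_j).
\end{equation}

Let $u_1,\dots,u_n$ be the upper jumps of $C$, and $a$ the jump of $H/C$. Then \eqref{jump} says that $2^{n-1}(u_n-u_{n-1})=2^{n-1}a$. As $u_n\ge2u_{n-1}$, this gives $u_{n-1}\le a$. For $n\ge3$, that contradicts Lemma \ref{dih} applied to $H/\langle\iota\rangle$. So $n=2$. Finally, \eqref{jump} and the inequalities $\ell(\iota)\ge3\ell(g_j)$ force the jumps to be $a,a,3a$.
\end{proof}

\subsection{Preserved branches}
\begin{prop}\label{sharp}
Let $H=P\rtimes T$, with $P$ neither cyclic nor dihedral. Some Kummer nodal action with $G=H$ does not lift.
\end{prop}
\begin{proof}
Let $\Phi$ be the Frattini subgroup of $P$, and put $V=P/\Phi$. Let $T$ act on a variable $s$ by a faithful character. A $T$-stable space of Artin--Schreier classes over $k((s))$, isomorphic to the dual of $V$, defines an $H/\Phi$-extension of $k((s^m))$. This field has cohomological dimension one, so the homomorphism to $H/\Phi$ lifts to $H$. The lift is surjective by the Frattini property. Doing this for two inverse characters of $T$ gives a Kummer nodal action.

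Every simple $\F_p[T]$-module has the form $\F s^{-j}$, where $\F$ is a finite field and $j$ is arbitrary in some class modulo $m$. So we can realise the dual of $V$ with distinct exponents $j\equiv1\pmod{p^2}$, all in an interval $[J,2J)$. We make this choice on both branches in the first two cases below. In each case, suppose that the action lifts.

\emph{Let $p$ be odd.} All jumps of $P$ are $1$ modulo $p$. So $i(g)\equiv2\pmod p$ for $g$ central of order $p$ in $P$. As before, $P$ is then cyclic, a contradiction.

\emph{Let $p=2$ and $|P^{\rm ab}|>4$.} Pass to a noncyclic abelian quotient $\bar P$ of order $8$. Its characters of order $4$ have jump at least $2J$. So $\bar P^2$ is trivial or is the last ramification group. Let $g\in\bar P$ be an involution that is not a square. Then $\ell(g)$ and $\ell'(g)$ are lower jumps of $\bar P/\bar P^2$, and hence are $1$ modulo $4$. So $i(g)\equiv2\pmod4$. But the fixed points of $g$ form orbits of length $4$.

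\emph{Let $p=2$ and $|P^{\rm ab}|=4$.} Then $P$ is semidihedral or generalised quaternion, with centre $\langle\iota\rangle$. Let $N$ be the centraliser of $P$ in $T$, which has index $1$ or $3$. This time we use the space $\F_4s^{-|N|}$, and we pass to the quotient by $N$. There the only jump of $V$ is $1$, so $\ell(g)=\ell'(g)=1$ for all $g\in P\setminus\Phi$. The last ramification group is central in $P$, so it is $\langle\iota\rangle$. By twisting the $H$-extension by a quadratic character, we can therefore make $\ell(\iota)$ arbitrarily large without changing the other values of $\ell$.

Choose $g_1,g_2\in P\setminus\Phi$ generating a group $Q_8$, and let $z$ be a fixed point of $g_1$. Lemma \ref{val}(ii), applied to $g_1$ and then to $g_2$, gives
$$v(f_{g_2}(z))=v(f_{g_3}(z))=\tfrac12-r,\qquad v(f_{g_2}(z))\ge r.$$
So $r\le\frac14$. Then \eqref{prod} forces $r=\frac14$ and $v(U(z))=0$. Hence $\ell(\iota)=2+\ell(g_3)$, which fails when $\ell(\iota)$ is large.
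\end{proof}

Theorem A follows from Lemma \ref{bal}, Theorems \ref{main1} and \ref{main2}, and Propositions \ref{nec} and \ref{sharp}.

\begin{rem}\label{nocrit}
The Bolza curve gives a liftable action of $Q_8$ with jumps $1,1,3$ on both branches. Now glue two copies of one of these branches, with the same action on each. The ramification filtrations are unchanged, but the new action does not lift. Indeed, by the last paragraph of the preceding proof, a lifting would be standard. In Lemma \ref{rigid} we would have $c_j=c'_j$, so all the $L_j$ would vanish at $Z=1$, contrary to that lemma.
\end{rem}

\subsection{Application to nodal curves}
\begin{proof}[Proof of Theorem B]
By Proposition \ref{patch}, $(Y_0,\Gamma)$ has a lifting exactly when all its local actions lift. At the smooth points this is condition (1). At a double point whose branches are not exchanged, it is the Kummer condition, by Lemma \ref{bal} and Theorem A(1). At the other double points, apply Theorem A(2).
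\end{proof}

Cyclic actions on $k[[x]]$ lift \cite{OW, Pop}, and exceptional actions have noncyclic $H$. We therefore obtain a complete criterion in a setting that contains Henrio's.

\begin{cor}
Suppose that all stabilisers of $\Gamma$ on the normalisation of $Y_0$ are cyclic. Then $(Y_0,\Gamma)$ has a lifting if and only if the action is Kummer at the double points and, when $p=2$, their stabilisers have cyclic or dihedral Sylow $2$-subgroups.
\end{cor}

\begin{cor}
Suppose that every faithful action of $\Gamma$ on a smooth connected projective curve over $k$ lifts to characteristic zero. Then a generically free action of $\Gamma$ on a nodal curve has a lifting if and only if it is Kummer at the double points.
\end{cor}
\begin{proof}
By \cite[2.4, 2.7, 3.4 and 4.5]{CGH1}, every faithful action of a subgroup of $\Gamma$ on $k[[x]]$ lifts, and the $p$-subgroups of $\Gamma$ are cyclic or dihedral. Theorem B applies.
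\end{proof}

\end{document}
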